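\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[A short proof of the Barot--Marsh presentation]{A short proof of the
Barot--Marsh presentation of reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Barot and Marsh showed that each seed of a cluster algebra of finite type
determines a presentation of the associated reflection group. We prove this by a
short induction on the rank, which treats all Dynkin types together and does not
follow the relations through a mutation.
\end{abstract}

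\maketitle

\section*{Introduction}

By~\cite{fz}, a cluster algebra of finite type has a Dynkin type, and hence an
associated finite crystallographic reflection group $W$. Each of its seeds has a
\emph{diagram} $\Gamma$, which is an oriented graph with edges of weight $1$, $2$
or $3$. Barot and Marsh~\cite{bm} found that a presentation of $W$ can be read off
from any one of these diagrams.

To state their result, write $w_{ij}$ for the weight of the edge joining $i$ and
$j$, with $w_{ij}=0$ if there is no such edge. Put $m_{ij}=2,3,4,6$ when
$w_{ij}=0,1,2,3$ respectively. A \emph{chordless cycle} is an induced subgraph
which is a cycle once orientations are ignored. The group $W(\Gamma)$ has a
generator $s_i$ for each vertex $i$, and the following defining relations:
\begin{enumerate}
\item[(1)] $s_i^2=e$ for each $i$;
\item[(2)] $(s_is_j)^{m_{ij}}=e$ whenever $i\neq j$;
\item[(3)] $(s_{i_0}s_{i_1}\cdots s_{i_{d-2}}s_{i_{d-1}}s_{i_{d-2}}\cdots
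s_{i_1})^2=e$ for each chordless cycle
$$i_0\xrightarrow{w_1} i_1\xrightarrow{w_2}\cdots\xrightarrow{w_{d-1}}
i_{d-1}\xrightarrow{w_0} i_0$$
such that $w_0=2$ or $w_0=w_1=\cdots=w_{d-1}=1$.
\end{enumerate}

\begin{thmA}[Barot--Marsh]
If $\Gamma$ is the diagram of any seed in a cluster algebra of finite type, with
associated reflection group $W$, then $W(\Gamma)\cong W$.
\end{thmA}

The proof in~\cite{bm} shows that $W(\Gamma)$ is invariant under mutation. It lists
six ways in which a mutation can act on three vertices and twelve ways in which a
chordless cycle can arise, and checks the relations by calculations with words.
The simply-laced case can also be deduced, as explained in~\cite[\S6]{bm}, from
earlier work of Cameron, Seidel and Tsaranov~\cite[Thm.\ 6.10]{cst} on signed
graphs, where local switching plays the role of mutation. Invariance under mutation
is also the method used in the extensions to affine groups~\cite{ft} and to braid
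groups~\cite{gm}.

Our proof works with one diagram at a time. A linearly independent set of roots has
an unoriented diagram $\Gamma$, and we let $G(\Gamma)$ be the group given by
(1)--(3), with cycles read in either direction. We prove the following directly.

\begin{thmB}
Let $\{\beta_1,\ldots,\beta_n\}$ be a linearly independent subset of a finite
crystallographic root system, with diagram $\Gamma$. Sending $s_i$ to the reflection
in $\beta_i$ gives an isomorphism from $G(\Gamma)$ onto the group generated by these
reflections.
\end{thmB}

The idea is to delete a vertex $v$. By induction, the other generators generate a
finite reflection group $H$. The relations (2) and (3) supply so many reflections in
$H$ commuting with $s_v$ that these generate $H$ together with a single further
generator $s_u$. We choose a simple system for the group they generate and add
$\beta_u$ and $\beta_v$ to it. The result is a simple system whose Coxeter relations
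are already known to hold in $G(\Gamma)$. No list of local configurations or of
cycles is needed, and the only manipulation of words is one conjugation
(Lemma~\ref{l:reverse}).

The statement of Theorem B is not new. Presentations of this generality were
obtained in~\cite{cst} in the simply-laced case, and by
Wegener~\cite[Thm.\ 1.2]{wegener} in all crystallographic types. Our contribution is
the induction in Section~\ref{s:induction}, which we have not found in the
literature. The supporting lemmas are known, and we include their proofs. The
passage from seeds to roots comes from the quasi-Cartan companions of Barot, Geiss
and Zelevinsky~\cite{bgz} and the companion bases of Parsons~\cite{parsons}; see
also~\cite[\S6]{bm}. The formula in Lemma~\ref{l:relations} appears in work of
Seven~\cite{seven}. Completing a simple system of a subgroup by one further root is
a familiar device, used for instance by Baumeister and Wegener~\cite[\S4]{bw} to
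study generating sets of reflections.

Section 1 states the facts about cluster algebras that we take from~\cite{fz}, and
Section 2 those about root systems, which are textbook material. In Section 3 we
define $G(\Gamma)$ and check that its relations hold for reflections. Theorem B is
proved in Section 4. In Section 5 we deduce Theorem A, together with its refinement
for companion bases.

\section{Cluster algebras of finite type}

Only the exchange matrix of a seed matters here. This is a skew-symmetrisable
integer matrix $B$, and the exchange matrices of the other seeds are obtained from
it by sequences of mutations $\mu_k$. The \emph{diagram} $\Gamma(B)$ has an arrow
$i\to j$, of weight $w_{ij}=w_{ji}=|B_{ij}B_{ji}|$, whenever $B_{ij}>0$. We use the
following results of Fomin and Zelevinsky.

\begin{theorem} \label{t:fz}
Let $B$ be an exchange matrix of a cluster algebra of finite type.
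\begin{enumerate}
\item[(a)] \cite[Thm.\ 1.4]{fz} The matrix $B$ is obtained by mutations from a
matrix $B^0$ such that the matrix with diagonal entries $2$ and off-diagonal entries
$-|B^0_{ij}|$ is a Cartan matrix of finite type. Its type is the type of the cluster
algebra.
\item[(b)] \cite[Prop.\ 9.7]{fz} Every chordless cycle in $\Gamma(B)$ is cyclically
oriented.
\item[(c)] \cite[Prop.\ 8.1]{fz} The weights $w'_{ij}$ of $\Gamma(\mu_k(B))$ are
given by
$$\sqrt{w'_{ij}}=\left|\sqrt{w_{ij}}-\sqrt{w_{ik}w_{kj}}\right|$$
if $i\to k\to j$ or $j\to k\to i$ in $\Gamma(B)$, and by $w'_{ij}=w_{ij}$ otherwise.
\end{enumerate}
\end{theorem}

The general rule in~\cite[Prop.\ 8.1]{fz} has a sign which depends on whether the
triangle $i,k,j$ is cyclically oriented. In (c) we have fixed this sign using (b).

\section{Diagrams of sets of roots}

Let $\Phi$ be a finite reduced crystallographic root system in a Euclidean space
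$V$, with reflection group $W$. Write $r_\alpha$ for the reflection in a root
$\alpha$. Let $\B=\{\beta_1,\ldots,\beta_n\}\subseteq\Phi$ be linearly independent.
We put $r_i=r_{\beta_i}$ and $W_\B=\langle r_1,\ldots,r_n\rangle$. For $i\neq j$,
set
$$w_{ij}=\frac{4(\beta_i,\beta_j)^2}{|\beta_i|^2|\beta_j|^2}.$$
The \emph{diagram} of $\B$ is the unoriented graph on $1,\ldots,n$ with an edge of
weight $w_{ij}$ between $i$ and $j$ whenever $w_{ij}\neq0$. Replacing some $\beta_i$
by $-\beta_i$ changes neither the diagram nor the reflections.

We recall from~\cite[Ch.\ VI, \S\S1, 4]{bourbaki} that $w_{ij}\in\{0,1,2,3\}$, that
$w_{ij}=4\cos^2(\pi/m_{ij})$, and that $r_ir_j$ has order $m_{ij}$. A non-zero
$w_{ij}$ is the ratio of the larger of $|\beta_i|^2,|\beta_j|^2$ to the smaller. In
an irreducible root system of rank at least $3$, either all roots have the same
length or there are two lengths, whose squares are in the ratio $2:1$.

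Call $\B$ \emph{obtuse} if $(\beta_i,\beta_j)\leq0$ for all $i\neq j$. The next
lemma is standard; compare~\cite[Lemma 1]{dl}.

\begin{lemma} \label{l:obtuse}
\begin{enumerate}
\item[(a)] If $\B$ is obtuse, then $W_\B$ is presented by the generators $r_i$ and
the Coxeter relations \textup{(1)} and \textup{(2)}. The diagram of $\B$ is then a
forest, and each component has at most one edge of weight greater than $1$.
\item[(b)] Let $R\subseteq W$ be a subgroup generated by reflections $r_\alpha$, and
let $\lambda\in V$. Then $R=W_\Sigma$ for some obtuse linearly independent set
$\Sigma\subseteq\Phi$ with $(\sigma,\lambda)\leq0$ for all $\sigma\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The unit vectors $\beta_i/|\beta_i|$ have inner products $-\cos(\pi/m_{ij})$. So
the $r_i$ act on the span of $\B$ by the geometric representation of the Coxeter
group with matrix $(m_{ij})$, which is faithful~\cite[5.4]{humphreys}. The Coxeter
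graph is positive definite, and therefore has the stated
shape~\cite[2.7]{humphreys}.

(b) The set $\{\alpha\in\Phi:r_\alpha\in R\}$ is a root system with reflection group
$R$. Choose a chamber for it whose closure contains $-\lambda$, and let $\Sigma$ be
the corresponding simple system~\cite[1.3, 1.5, 1.12]{humphreys}.
\end{proof}

\begin{lemma} \label{l:paths}
Let $\Gamma$ be the diagram of a linearly independent set $\B\subseteq\Phi$.
\begin{enumerate}
\item[(a)] An induced path in $\Gamma$ has at most one edge of weight greater than
$1$. In particular, if the roots at its two ends have the same length, then all the
roots along it have that length.
\item[(b)] The edges of a chordless cycle have weight $1$ or $2$, and an even number
of them have weight $2$.
\item[(c)] The product of the numbers $-(\beta_i,\beta_j)$ over the edges $\{i,j\}$
of a chordless cycle is negative.
\end{enumerate}
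\end{lemma}

\begin{proof}
For (a), change signs successively along the path to make its roots obtuse, and
apply Lemma~\ref{l:obtuse}(a). For (b), the roots on the cycle lie in one
irreducible component of $\Phi$, of rank at least $3$. So the weights are $1$ or
$2$, and the edges of weight $2$ are those at which we pass from one of the two root
lengths to the other. For (c), sign changes do not affect the product, so we may
assume that all factors but one are positive. If the last were also positive, we
would have an obtuse set whose diagram is a cycle, contrary to
Lemma~\ref{l:obtuse}(a).
\end{proof}

\section{The group of a diagram}

Let $\Gamma$ be the diagram of a linearly independent set $\B\subseteq\Phi$. A
\emph{labelling} of a chordless cycle is a list $(i_0,\ldots,i_{d-1})$ of its
vertices in cyclic order, in either direction. We write $w_a$ for the weight of the
edge $\{i_{a-1},i_a\}$, with subscripts modulo $d$. The labelling is
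\emph{admissible} if $w_0=2$ or all the $w_a$ equal $1$.

Let $G(\Gamma)$ be the group with generators $s_1,\ldots,s_n$, the relations (1) and
(2), and the relation (3) for every admissible labelling of every chordless cycle.
In view of (1), relation (3) can be written as follows:
\begin{equation} \label{e:commute}
s_{i_0}\text{ commutes with }xs_{i_{d-1}}x^{-1},\qquad\text{where }
x=s_{i_1}\cdots s_{i_{d-2}}. \tag{$3'$}
\end{equation}

\begin{lemma} \label{l:reverse}
A labelling $(i_0,\ldots,i_{d-1})$ is admissible if and only if its reverse
$(i_{d-1},\ldots,i_0)$ is. Given \textup{(1)}, the two labellings impose equivalent
relations.
\end{lemma}

\begin{proof}
For both labellings, $w_0$ is the weight of $\{i_{d-1},i_0\}$. Conjugating
\eqref{e:commute} by $x^{-1}$ gives the statement that $s_{i_{d-1}}$ commutes with
$x^{-1}s_{i_0}x$. This is the relation for the reverse labelling.
\end{proof}

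\begin{lemma} \label{l:relations}
There is a surjective homomorphism $\pi:G(\Gamma)\to W_\B$ with $\pi(s_i)=r_i$ for
all $i$.
\end{lemma}

\begin{proof}
Only \eqref{e:commute} needs to be checked. Let $(i_0,\ldots,i_{d-1})$ be a
labelling of a chordless cycle, and put $c_a=\sqrt{w_a}$. By
Lemma~\ref{l:paths}(c), there are unit vectors $\varepsilon_a$ proportional to
$\beta_{i_a}$ such that
$$2(\varepsilon_{a-1},\varepsilon_a)=-c_a\quad(1\leq a\leq d-1),\qquad
2(\varepsilon_{d-1},\varepsilon_0)=c_0.$$
All other pairs are orthogonal, as the cycle is chordless. The conjugate of
$r_{i_{d-1}}$ by $r_{i_1}\cdots r_{i_{d-2}}$ is the reflection in the unit vector
$$\gamma=r_{i_1}\cdots r_{i_{d-2}}(\varepsilon_{d-1})
=\varepsilon_{d-1}+c_{d-1}\varepsilon_{d-2}+\cdots+(c_2\cdots c_{d-1})\varepsilon_1,$$
and so
\begin{equation} \label{e:inner}
2(\varepsilon_0,\gamma)=c_0-c_1c_2\cdots c_{d-1}. \tag{4}
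\end{equation}
This vanishes if all the weights are $1$. Suppose that $w_0=2$. By
Lemma~\ref{l:paths}(a), at most one of $w_2,\ldots,w_{d-1}$ equals $2$, so at most
two of $w_1,\ldots,w_{d-1}$ do. By Lemma~\ref{l:paths}(b), exactly one does, and
\eqref{e:inner} again vanishes. Thus, for an admissible labelling, the reflections
in $\varepsilon_0$ and $\gamma$ commute.
\end{proof}

\section{Induction on the rank} \label{s:induction}

\begin{proof}[Proof of Theorem B]
Write $G=G(\Gamma)$. We show by induction on $n$ that $\pi:G\to W_\B$ is injective.
This is clear for $n\leq1$. If $\Gamma$ is disconnected, then both groups are direct
products over its components, and the induction hypothesis applies. So assume that
$\Gamma$ is connected and $n\geq2$.

Choose a vertex $v$ such that $\Gamma'=\Gamma\setminus\{v\}$ is connected, for
example a leaf of a spanning tree. Among the neighbours of $v$, choose $u$ with
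$w_{uv}$ as small as possible. Changing the sign of $\beta_u$ if necessary, we may
assume that $(\beta_u,\beta_v)<0$.

Let $\B'=\B\setminus\{\beta_v\}$, let $V'$ be its span, and let
$H=\langle s_i:i\neq v\rangle\subseteq G$. Every defining relation of $G(\Gamma')$
is a defining relation of $G$, so $G(\Gamma')$ maps onto $H$. By induction, the
composite $G(\Gamma')\to H\to W_{\B'}$ is an isomorphism. Hence
\emph{$\pi$ restricts to an isomorphism $H\to W_{\B'}$}. For each root $\alpha$ with
$r_\alpha\in W_{\B'}$, let $t_\alpha$ be the element of $H$ mapping to $r_\alpha$.
Such a root lies in $V'$, because $W_{\B'}$ fixes the orthogonal complement of $V'$
pointwise. The elements $t_\alpha$ include the generators of $H$ and all their
conjugates in $H$. Define
$$Q=\langle\,t_\alpha : t_\alpha\text{ commutes with }s_v\text{ in }G\,\rangle
\subseteq H.$$

\medskip
\noindent\emph{Step 1: $H$ is generated by $Q$ and $s_u$.}

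Put $K=\langle Q,s_u\rangle$. We show that $s_j\in K$ for all $j\neq v$, by
induction on the distance from $u$ to $j$ in $\Gamma'$. This is clear for $j=u$. If
$j$ is not a neighbour of $v$, then $s_j\in Q$ by (2).

Suppose that $j\neq u$ is a neighbour of $v$. Let $P$ be a shortest path from $u$ to
$j$ in $\Gamma'$; it is an induced path. Let $i_1$ be the last vertex of $P$ before
$j$ which is a neighbour of $v$. It exists because $u$ is a neighbour of $v$. If
$i_1,\ldots,i_{d-1}=j$ is the part of $P$ from $i_1$ onwards, then
$(v,i_1,\ldots,i_{d-1})$ is a labelling of a chordless cycle, with $w_0=w_{jv}$.

This labelling is admissible. Indeed, if $w_{jv}\neq2$, then $w_{jv}=1$ by
Lemma~\ref{l:paths}(b), and so $w_{uv}=1$ by the choice of $u$. Then $\beta_u$,
$\beta_v$ and $\beta_j$ have the same length. By Lemma~\ref{l:paths}(a), so do all
the roots along $P$, and every edge of the cycle has weight $1$.

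Relation \eqref{e:commute} now gives $xs_jx^{-1}\in Q$, where
$x=s_{i_1}\cdots s_{i_{d-2}}$. The vertices $i_1,\ldots,i_{d-2}$ are closer to $u$
than $j$ is, so $x\in K$. Hence $s_j\in K$.

\medskip
\noindent\emph{Step 2: Coxeter generators for $G$.}

By Lemma~\ref{l:obtuse}(b), we have $\pi(Q)=W_\Sigma$ for an obtuse linearly
independent set of roots $\Sigma$ with $(\sigma,\beta_u)\leq0$ for all
$\sigma\in\Sigma$. Then $\Sigma\subseteq V'$, and $Q$ is generated by the $t_\sigma$
with $\sigma\in\Sigma$. Each $t_\sigma$ commutes with $s_v$, so $r_\sigma$ commutes
with $r_v$. These two reflections are distinct, since $\beta_v\notin V'$, and
therefore $(\sigma,\beta_v)=0$. It follows that
$$\Pi=\Sigma\cup\{\beta_u,\beta_v\}$$
is obtuse. It is also linearly independent: $\Sigma$ lies in
$V'\cap\beta_v^\perp$, the root $\beta_u$ lies in $V'$ but not in $\beta_v^\perp$,
and $\beta_v$ does not lie in $V'$.

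The elements $t_\sigma$ ($\sigma\in\Sigma$), $s_u$ and $s_v$ of $G$ satisfy the
Coxeter relations of $\Pi$. The relations not involving $s_v$ hold because $\pi$ is
injective on $H$. The others are $s_v^2=e$, $(s_us_v)^{m_{uv}}=e$ and
$(t_\sigma s_v)^2=e$, which hold by (1), (2) and the definition of $Q$. By
Lemma~\ref{l:obtuse}(a), there is a homomorphism
$$\psi:W_\Pi\to G,\qquad r_\sigma\mapsto t_\sigma,\quad r_u\mapsto s_u,\quad
r_v\mapsto s_v.$$
It is surjective by Step 1, and $\pi\psi$ is the inclusion of $W_\Pi$ in $W_\B$.
Hence $\pi$ is injective.
\end{proof}

\begin{example}
Let $\Gamma$ be the cycle $(1,2,3,4)$ with all weights $1$, and choose signs so that
$\{4,1\}$ is the only edge with positive inner product. Take $v=1$ and $u=2$. Then
$H$ has type $A_3$, and $Q=\langle s_3,\,s_2s_3s_4s_3s_2\rangle$. We obtain
$$\Pi=\{\beta_3,\,-(\beta_2+\beta_3+\beta_4),\,\beta_2,\,\beta_1\},$$
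a simple system of type $D_4$ with $\beta_2$ at the branch point.
\end{example}

\begin{remark}
The proof also shows that one relation for each chordless cycle is enough, as was
found by calculation in~\cite[\S4]{bm}. Given an admissible labelling
$(i_0,\ldots,i_{d-1})$ of a chordless cycle $C$, run the argument for the diagram
$C$ with $v=i_0$ and $u=i_1$. Then $\Gamma'$ is a path, and the only cycle relation
used is the one for the given labelling. Together with (1) and (2), this relation
therefore presents the reflection group of $C$, and so implies the other relations
for $C$.
\end{remark}

\section{Companion bases}

Fix a cluster algebra of finite type, and let $\Phi$ be the root system of the same
type, with reflection group $W$. It remains to realise the diagram of each seed by
roots. This is known~\cite{bgz,parsons,bm}, and we use the mutation of bases
from~\cite[Thm.\ 6.1]{parsons}. Working with unit vectors allows all weights to be
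treated at once.

\begin{prop} \label{p:basis}
For each exchange matrix $B$ of the cluster algebra, there is a linearly independent
set $\B\subseteq\Phi$ with $W_\B=W$ whose diagram is $\Gamma(B)$ with its
orientation forgotten.
\end{prop}

\begin{proof}
For the matrix $B^0$ of Theorem~\ref{t:fz}(a), take a simple system. It is then
enough to pass from a set $\B$ for $B$ to a set for $\mu_k(B)$. Let $I$ be the set
of vertices $i$ with $i\to k$ in $\Gamma(B)$, and put
$$\beta'_i=\begin{cases} r_k(\beta_i) & \text{if } i\in I;\\
\beta_i & \text{if } i\notin I.\end{cases}$$
Since $\beta'_k=\beta_k$, these roots are linearly independent and their reflections
generate $W$.

Let $a_{ij}=2(\beta_i,\beta_j)/(|\beta_i||\beta_j|)$, so that
$|a_{ij}|=\sqrt{w_{ij}}$, and define $a'_{ij}$ in the same way from the $\beta'_i$.
If $i$ and $j$ are both in $I$ or both outside $I$, then $a'_{ij}=a_{ij}$. If
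$i\in I$ and $j\notin I$, then
$$a'_{ij}=a_{ij}-a_{ik}a_{kj}.$$
This equals $-a_{ij}$ if $j=k$, and $a_{ij}$ if $j\neq k$ is not a neighbour of $k$.
In the remaining case, $i\to k\to j$. Then $a_{ij}a_{ik}a_{kj}\geq0$, since either
$a_{ij}=0$ or Lemma~\ref{l:paths}(c) applies to the triangle $i,k,j$. Hence
$|a'_{ij}|=\left|\sqrt{w_{ij}}-\sqrt{w_{ik}w_{kj}}\right|$. By
Theorem~\ref{t:fz}(c), the new weights are those of $\Gamma(\mu_k(B))$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\Gamma=\Gamma(B)$, and choose $\B$ as in Proposition~\ref{p:basis}. By
Theorem~\ref{t:fz}(b), any labelling of a chordless cycle either follows the arrows
or is the reverse of one that does. Lemma~\ref{l:reverse} therefore gives
$W(\Gamma)=G(\Gamma)$. By Theorem B, this group is isomorphic to $W_\B=W$.
\end{proof}

The refinements of Theorem A in~\cite{bm} follow as well. A \emph{companion basis}
for $B$ is a $\mathbb{Z}$-basis $\{\beta_1,\ldots,\beta_n\}\subseteq\Phi$ of the
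root lattice such that $|(\beta_i,\beta_j^\vee)|=|B_{ij}|$ for $i\neq j$.

\begin{corollary}[{\cite[Thm.\ 6.8]{bm}}]
For any companion basis $\B$ for $B$, the assignment $s_i\mapsto r_{\beta_i}$
defines an isomorphism $W(\Gamma(B))\to W$.
\end{corollary}

\begin{proof}
The diagram of $\B$ is $\Gamma(B)$ with its orientation forgotten. As above, Theorem
B gives an isomorphism from $W(\Gamma(B))$ onto the subgroup $W_\B$ of $W$. By
Theorem A, this subgroup has the same finite order as $W$.
\end{proof}

\begin{remark}
In~\cite[Thm.\ 5.4]{bm} the result is stated with some further relations: for each
labelling which follows the arrows but is not admissible, the cube of the word in
(3) is set equal to $e$. For such a labelling, $w_0=1$ and, by
Lemma~\ref{l:paths}, exactly two of the other weights equal $2$. So \eqref{e:inner}
equals $-1$, and the word has order $3$ in $W$. The further relations are thus
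consequences of (1)--(3), and that form of the theorem follows too.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bgz}
M. Barot, C. Geiss and A. Zelevinsky,
\emph{Cluster algebras of finite type and positive symmetrizable matrices},
J. London Math. Soc. (2) \textbf{73} (2006), 545--564.

\bibitem{bm}
M. Barot and R. J. Marsh,
\emph{Reflection group presentations arising from cluster algebras},
Trans. Amer. Math. Soc. \textbf{367} (2015), 1945--1967; arXiv:1112.2300.

\bibitem{bw}
B. Baumeister and P. Wegener,
\emph{A note on Weyl groups and crystallographic root lattices},
arXiv:1709.00603.

\bibitem{bourbaki}
N. Bourbaki,
\emph{Lie groups and Lie algebras, Chapters 4--6},
Springer, Berlin, 2002.

\bibitem{cst}
P. J. Cameron, J. J. Seidel and S. V. Tsaranov,
\emph{Signed graphs, root lattices, and Coxeter groups},
J. Algebra \textbf{164} (1994), 173--209.

\bibitem{dl}
M. J. Dyer and G. I. Lehrer,
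\emph{Reflection subgroups of finite and affine Weyl groups},
Trans. Amer. Math. Soc. \textbf{363} (2011), 5971--6005.

\bibitem{ft}
A. Felikson and P. Tumarkin,
\emph{Coxeter groups and their quotients arising from cluster algebras},
Int. Math. Res. Not. (2016), 5135--5186; arXiv:1307.0672.

\bibitem{fz}
S. Fomin and A. Zelevinsky,
\emph{Cluster algebras II: Finite type classification},
Invent. Math. \textbf{154} (2003), 63--121.

\bibitem{gm}
J. Grant and R. J. Marsh,
\emph{Braid groups and quiver mutation},
Pacific J. Math. \textbf{290} (2017), 77--116.

\bibitem{humphreys}
J. E. Humphreys,
\emph{Reflection groups and Coxeter groups},
Cambridge University Press, Cambridge, 1990.

\bibitem{parsons}
M. J. Parsons,
\emph{Companion bases for cluster-tilted algebras},
Algebr. Represent. Theory \textbf{17} (2014), 775--808; arXiv:1111.0450.

\bibitem{seven}
A. I. Seven,
\emph{Reflection group relations arising from cluster algebras},
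Proc. Amer. Math. Soc. \textbf{144} (2016), 4641--4650; arXiv:1210.6217.

\bibitem{wegener}
P. Wegener,
\emph{Reflection groups and quiver mutation: Diagrammatics},
Electron. J. Combin. \textbf{32} (2025), no.~2, Paper 2.10; numbering as in
arXiv:1910.09421.

\end{thebibliography}

\end{document}
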